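\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Cosmetic surgeries on two-bridge knots]{A short proof that two-bridge knots have no purely cosmetic surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ichihara, Jong, Mattman and Saito proved the Cosmetic Surgery Conjecture for two-bridge knots and for alternating fibered knots.
We give a short proof of both results.
Like theirs, it starts from a theorem of Hanselman.
The rest concerns the Taylor expansion of the Jones polynomial to order four, and needs no case analysis, computer calculation or instanton homology.
\end{abstract}

\maketitle

\section{Introduction}

Two Dehn surgeries on a knot along distinct slopes are \emph{purely cosmetic} when they give the same oriented 3-manifold.
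According to the Cosmetic Surgery Conjecture \cite[Problem 1.81(A)]{Kirby}, the only knot in $S^3$ with such surgeries is the unknot.
The purpose of this note is to give short proofs of the following theorems of Ichihara, Jong, Mattman and Saito \cite{IJMS}.

\begin{theorem}\label{ThmBridge}
No nontrivial two-bridge knot has a pair of purely cosmetic surgeries.
\end{theorem}

\begin{theorem}\label{ThmFibered}
No nontrivial alternating fibered knot has a pair of purely cosmetic surgeries.
\end{theorem}

The proof of Theorem~\ref{ThmBridge} in \cite{IJMS} uses results of Hanselman \cite{Hanselman} and Ichihara--Wu \cite{IchiharaWu} to reach a two-parameter family of knots.
The signature and the $SL(2,\mathbb{C})$ Casson invariant, the latter computed from boundary slopes in 41 cases, cut this down to a one-parameter family.
That family is excluded by Ito's obstruction from the LMO invariant \cite{Ito} and a computer expansion of the Jones polynomial.
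Later, Daemi, Lidman and Miller Eismeier \cite{DLM} settled the conjecture for all knots with nontrivial Alexander polynomial, by combining Hanselman's work with a new exact triangle in filtered instanton homology.
A gauge-theoretic proof of the whole conjecture has been announced in \cite{OpenAI}.

Of these results we use only Hanselman's.
We add two standard facts about the colored Jones polynomials of an arbitrary knot, stated in Section~\ref{SecOhtsuki}.
For an alternating knot $K$ with purely cosmetic surgeries, they force the Jones polynomial to satisfy $V_K(e^h)=1+ch^4+O(h^5)$ with $c>0$.
The idea of this step is Ito's, and its use for two-bridge knots comes from \cite{IJMS}.
The new step is Proposition~\ref{PropJones}, which gives $c<0$ for all the relevant two-bridge knots at once.
To order three, their Jones polynomials are governed by a difference of two sums of three monomials, and such a difference cannot be $O(h^4)$ unless it is zero.
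As a result, the knots never have to be classified.

We fix some notation.
The oriented manifold given by surgery of slope $r$ on a knot $K\subset S^3$ is written $K(r)$, the symbol $\cong$ means orientation-preserving homeomorphism, and $U$ is the unknot.
The Conway polynomial $\nabla(z)$ and the Jones polynomial $V(t)$ take the value $1$ on $U$ and satisfy
\[
\nabla_{L_+}-\nabla_{L_-}=z\nabla_{L_0},\qquad
t^{-1}V_{L_+}-tV_{L_-}=(t^{1/2}-t^{-1/2})V_{L_0}
\]
for each skein triple $(L_+,L_-,L_0)$.
The Alexander polynomial is $\Delta_K(t)=\nabla_K(t^{1/2}-t^{-1/2})$.

Both proofs begin with the following result.

\begin{theorem}[{Hanselman \cite[Theorem 5]{Hanselman}}]\label{ThmHanselman}
Let $K$ be a nontrivial alternating knot with $K(r)\cong K(r')$ for some $r\ne r'$.
Then $\{r,r'\}=\{p,-p\}$ with $p\in\{1,2\}$, and $\nabla_K(z)=1+az^4$ for a positive integer $a$.
\end{theorem}

In \cite{Hanselman} the last condition is written in the equivalent form $\Delta_K(t)=at^2-4at+(6a+1)-4at^{-1}+at^{-2}$.
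Infinitely many two-bridge knots of signature zero satisfy it.
As Hanselman points out, Heegaard Floer homology does not distinguish $K(p)$ from $K(-p)$ for such knots.

\section{Two-bridge knots}

We prove Theorem~\ref{ThmBridge} in two steps.
The coefficient of $h^4$ in $V_K(e^h)$ is computed first from the cosmetic surgeries and then from a two-bridge diagram.

\subsection{Ohtsuki series}\label{SecOhtsuki}

The first step does not require the knot to be two-bridge.

\begin{proposition}\label{PropOhtsuki}
Let $K$ be a knot with $\nabla_K(z)=1+az^4$, and let $p\in\{1,2\}$.
If $K(p)\cong K(-p)$, then
\[
V_K(e^h)=1+\Bigl(\frac{90}{p^2}-15\Bigr)a\,h^4+O(h^5).
\]
\end{proposition}

Let $J_n\in\mathbb{Q}[[h]]$ be the Jones polynomial of the zero-framed knot $K$ colored by the $n$-dimensional representation of $\mathfrak{sl}_2$, evaluated at $e^h$ and normalized to be $1$ for $U$.
Thus $J_1=1$ and $J_2=V_K(e^{\pm h})$.
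The sign is a matter of convention and does not affect the proposition.
Put
\[
y=nh,\qquad w=e^y-2+e^{-y}=y^2+\tfrac1{12}y^4+\cdots,
\]
so that $\mathbb{Q}[[y^2,h]]=\mathbb{Q}[[w,h]]$.
The first fact we need is the Melvin--Morton--Rozansky theorem.

\begin{theorem}[\cite{MelvinMorton, BarNatanGaroufalidis}]\label{ThmMMR}
For every knot $K$ there is a series $F\in\mathbb{Q}[[w,h]]$ such that $J_n=F(w,h)$ for all $n\ge1$, and $F(w,0)=1/\Delta_K(e^y)$.
\end{theorem}

The second is the surgery formula for the Ohtsuki series $\tau(M)\in\mathbb{Q}[[h]]$, an invariant of oriented rational homology spheres \cite{Ohtsuki}.
For a nonzero integer $p$, put $s=-h/p$ and define the formal Gaussian integral $E_p\colon\mathbb{Q}[[y^2,h]]\to\mathbb{Q}[[h]]$ term by term by
\[
E_p(y^{2i}h^j)=\frac{(2i)!}{i!}\,s^ih^j .
\]
In particular, $E_p(e^{ky}+e^{-ky})=2e^{k^2s}$.

\begin{theorem}[{\cite{Rozansky}, \cite[Section 3.1]{KLO}}]\label{ThmSurgery}
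For every knot $K$ and every integer $p\neq0$, we have $\tau(U(p))\ne0$ and
\[
\frac{\tau(K(p))}{\tau(U(p))}=\frac{E_p(wF)}{E_p(w)} .
\]
\end{theorem}

In the notation of \cite{KLO}, this is the case of $\mathfrak{sl}_2$ and a single component.
There $E_p$ appears as the operator $\exp(-\partial_n^2/(ph))$ followed by evaluation at $n=0$.
The factor $w$ is the square of the quantum dimension, up to a factor independent of $n$.

\begin{proof}[Proof of Proposition~\ref{PropOhtsuki}]
Write $F=\sum_{i,j\ge0}c_{ij}w^ih^j$.
Since $F(w,0)=1/(1+aw^2)$, we have
\[
c_{10}=c_{30}=0,\qquad c_{20}=-a .
\]
The quotient $m_i(s)=E_p(w^{i+1})/E_p(w)$ is a power series in $s$ alone, divisible by $s^i$, and $m_0=1$.
From
\begin{align*}
E_p(w)&=2(e^s-1)=2s+s^2+O(s^3),\\
E_p(w^2)&=2(e^{4s}-4e^s+3)=12s^2+O(s^3),\\
E_p(w^3)&=2(e^{9s}-6e^{4s}+15e^s-10)=120s^3+420s^4+O(s^5),
\end{align*}
we get $m_1=6s+O(s^2)$ and $m_2=60s^2+180s^3+O(s^4)$.

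Both $S^3$ and $\mathbb{R}P^3$ have orientation-reversing self-homeomorphisms, so $U(p)\cong U(-p)$.
As $K(p)\cong K(-p)$ too, Theorem~\ref{ThmSurgery} gives
\[
\sum_{i,j}c_{ij}h^j\,\frac{m_i(s)-m_i(-s)}{2}=0 .
\]
The terms with $i=0$ vanish.
Those with $i+j\ge4$ are $O(h^4)$, and so is the term with $(i,j)=(2,1)$.
What remains is
\[
6s\,(c_{11}h+c_{12}h^2)-180\,a s^3=O(h^4).
\]
Since $s=-h/p$, this says that $c_{11}=0$ and $c_{12}=30a/p^2$.

For fixed $n$ we have $w=n^2h^2+O(h^4)$, and therefore
\[
J_n=F(0,h)+(c_{12}n^2-an^4)h^4+O(h^5).
\]
Hence $J_2-1=J_2-J_1=(3c_{12}-15a)h^4+O(h^5)$, as required.
\end{proof}

\begin{remark}
Proposition~\ref{PropOhtsuki} is a direct derivation, in the case we need, of known obstructions.
The vanishing of the cubic term is due to Ichihara and Wu \cite{IchiharaWu}, and the constraint on the quartic term is of the kind found by Ito \cite[Corollary 1.5]{Ito}.
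Ito's formulas, as quoted in \cite{IJMS}, yield $19$ where we obtain $15$.
The disagreement does not affect the two theorems, because the resulting values $71$ and $7/2$ would serve below just as well as our $75$ and $15/2$.
\end{remark}

\subsection{Jones polynomial}

The second step makes no reference to surgery.

\begin{proposition}\label{PropJones}
Let $K$ be a two-bridge knot whose Conway polynomial has degree four and leading coefficient $a$.
If $V_K(e^h)=1+O(h^4)$, then
\[
V_K(e^h)=1-3a\,h^4+O(h^5).
\]
\end{proposition}

We use the usual skein recursion along an even continued fraction, which goes back to Lickorish and Millett \cite{LickorishMillett}.
Twisting formulas of this type are also applied to cosmetic surgeries in \cite{IJMS, Brady, Gibbons}.

\begin{proof}
The knot $K$ bounds a linear plumbing of unknotted annuli with $k_1,\dots,k_m$ full twists, where each $k_i$ is a nonzero integer \cite[Chapter 12]{BurdeZieschang}.
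We choose signs so that an annulus with one full twist bounds the positive Hopf link.
Let $P_i$ be the oriented boundary of the plumbing of the first $i$ annuli.
Let $P_0$ be the unknot and $P_{-1}$ the two-component unlink, and write $\nabla_i$ and $V_i$ for the polynomials of $P_i$.
Set
\[
\delta=-t^{1/2}-t^{-1/2},\qquad \varepsilon=\delta^{-2},\qquad x_i=t^{2k_i},\qquad u_i=1-x_i .
\]
Then $\nabla_{-1}=0$, $V_{-1}=\delta$ and $\nabla_0=V_0=1$.
The skein relation for $V$ can be rewritten as
\[
V_{L_+}-\delta^{-1}V_{L_0}=t^2\,(V_{L_-}-\delta^{-1}V_{L_0}).
\]

Consider a crossing of $P_i$ in the twists of the $i$-th annulus.
Changing it from positive to negative lowers $k_i$ by one.
Smoothing it cuts the annulus and leaves $P_{i-1}$.
When $k_i$ is replaced by $0$ the link becomes $P_{i-2}$, as one sees by compressing the surface along the core of the untwisted annulus.
So, for either sign of $k_i$, applying the skein relations $|k_i|$ times gives
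\[
\nabla_i=\nabla_{i-2}+k_iz\nabla_{i-1},\qquad
V_i=x_iV_{i-2}+u_i\,\delta^{-1}V_{i-1}.
\]
By the first recursion, $\nabla_K$ has leading term $k_1\cdots k_mz^m$.
Thus $m=4$ and $a=k_1k_2k_3k_4$.
The second recursion gives in turn
\begin{align}
\delta^{-1}V_1&=1-(1-\varepsilon)\,u_1,\notag\\
V_2&=1-(1-\varepsilon)\,u_1u_2,\notag\\
\delta^{-1}V_3&=1-(1-\varepsilon)(1-x_1x_3+\varepsilon u_1u_2u_3),\notag\\
V_K=V_4&=1-(1-\varepsilon)(R+\varepsilon u_1u_2u_3u_4),\label{EqJones}
\end{align}
where
\begin{align*}
R&=x_4u_1u_2+u_4(1-x_1x_3)\\
&=(1+x_1x_2x_4+x_1x_3x_4)-(x_1x_3+x_1x_4+x_2x_4).
\end{align*}
In particular, $R=\sum_{i=1}^3t^{\alpha_i}-\sum_{i=1}^3t^{\beta_i}$ for some integers $\alpha_i$ and $\beta_i$.

Now put $t=e^h$.
Then $\varepsilon=\frac14+O(h)$ and $u_i=-2k_ih+O(h^2)$, so that $u_1u_2u_3u_4=16ah^4+O(h^5)$.
By \eqref{EqJones}, the hypothesis on $V_K$ implies $R=O(h^4)$, that is,
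\[
\alpha_1^j+\alpha_2^j+\alpha_3^j=\beta_1^j+\beta_2^j+\beta_3^j\qquad(j=1,2,3).
\]
By Newton's identities, three numbers are determined up to order by their first three power sums.
Hence $R=0$, and \eqref{EqJones} becomes
\[
V_K(e^h)=1-\tfrac34\cdot\tfrac14\cdot16a\,h^4+O(h^5)=1-3a\,h^4+O(h^5).\qedhere
\]
\end{proof}

\begin{remark}
The knots $C(4n,-2n,-2n,4n)$ left at the last stage of \cite{IJMS} have $a=4n^4$.
For them the proposition gives the coefficient $-12n^4$, which agrees with the value found there by computer.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{ThmBridge}]
Suppose that a nontrivial two-bridge knot $K$ has purely cosmetic surgeries.
Since $K$ is alternating, Theorem~\ref{ThmHanselman} gives $\nabla_K=1+az^4$ with $a>0$, and $K(p)\cong K(-p)$ with $p\in\{1,2\}$.
By Proposition~\ref{PropOhtsuki}, we have $V_K(e^h)=1+ch^4+O(h^5)$ with $c=75a$ or $c=15a/2$, so $c>0$.
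But then Proposition~\ref{PropJones} applies and gives $c=-3a<0$, a contradiction.
\end{proof}

\section{Alternating fibered knots}

For Theorem~\ref{ThmFibered}, a parity argument takes the place of Proposition~\ref{PropJones}.
It rests on the classical formula $V_K(\sqrt{-1})=(-1)^{a_2}$, where $a_2$ is the coefficient of $z^2$ in $\nabla_K$; see \cite[Chapter 10]{Lickorish}.
Special values of the Jones polynomial are used against cosmetic surgeries also in \cite{IchiharaKishimoto}.

\begin{proof}[Proof of Theorem~\ref{ThmFibered}]
Suppose that a nontrivial alternating fibered knot $K$ has purely cosmetic surgeries.
The Alexander polynomial of a fibered knot has leading coefficient $\pm1$, so Theorem~\ref{ThmHanselman} gives $\nabla_K=1+z^4$.
By Proposition~\ref{PropOhtsuki}, we have $V_K(e^h)=1+ch^4+O(h^5)$ with $c=75$ or $c=15/2$.

Thus $V_K-1\in\mathbb{Z}[t^{\pm1}]$ vanishes to order four at $t=1$.
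It also vanishes at $t=\sqrt{-1}$, because $a_2=0$.
The polynomials $(t-1)^4$ and $t^2+1$ are monic and have no common root, so
\[
V_K(t)-1=(t-1)^4(t^2+1)f(t)
\]
for some $f\in\mathbb{Z}[t^{\pm1}]$.
Then $c=2f(1)$ is an even integer, a contradiction.
\end{proof}

\end{document}
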